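# Capital Concentration in the Social Architecture of Capitalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wright's model of workers, capitalists and firms generates heavy-tailed firm sizes and business cycles, but the evidence for this comes from simulation. Here the $N$-actor model is analysed directly, with no mean-field approximation. Let $R$ be money per head divided by the average wage. For every $R>1$ it is proved that the economy survives for a time polynomial in $N$, that the tail of the firm size distribution is at least as heavy as a power law, and that the variance of GDP is determined by the Herfindahl index of wealth. The main result holds when $R$ exceeds an absolute constant. Within $O(\log N)$ months of perfect equality, one firm employs, and one capitalist owns, a fraction of the economy that does not vanish as $N\to\infty$. In this regime Zipf's law fails, and recessions of a fixed depth occur however large the economy is.

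## 1 Introduction

Money allows a capitalist to hire workers, and workers bring the capitalist more money. Wright [1] built a stochastic economy from little more than this relation. His simulations, with 1000 actors and $R=2$, gave an approximately Zipf distribution of firm sizes, a Pareto tail of wealth and fluctuating GDP. He expected the occasional dominance of one firm to fade in a large population, and left the mathematical analysis for later work.

Subsequent studies varied the rules [2–4] and the population [5]. The closest work is that of Borba, Gonçalves and Anteneodo [6–8], who identified $R$ as the controlling parameter. At $N=1000$ they saw a very rich class separate for $R\gtrsim6$, and the workforce condense into a few firms for larger $R$ [6]. These findings are numerical, and leave open whether the condensate survives as $N\to\infty$ with $R$ fixed. Condensation has been derived in simpler exchange models [9,10], which have no employment relation.

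In what follows it is proved that the condensate does survive when $R$ is large (Theorem 2). A power-law lower bound on firm sizes (Theorem 1) and a formula for GDP fluctuations (Theorem 3) are proved for all $R>1$, which includes Wright's value.

## 2 The model of the social relations of production

### 2.1 Actors and rules

There are $N$ actors and $M=RN$ units of money. Actor $i$ holds a real amount $m_i\ge0$ and has $n_i$ employees. The market holds $V=M-\sum_i m_i$. An actor is a capitalist if $n_i>0$, a worker if it has an employer, and unemployed otherwise. Initially everyone is unemployed and holds $R$.

The unit of money is the average wage, so no wage exceeds 2. Nothing else about the wage distribution is used. Let $u$ be the unemployed fraction, $H$ the money held by non-workers, and $Q$ the money held by non-capitalists.

> **Simulation rule** [1]. Let $\xi,\xi'$ be independent and uniform on $[0,1]$.
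>
> 1. *Selection.* Draw an active actor $a$ uniformly, and a spender $b\ne a$ uniformly.
> 2. *Hiring.* If $a$ is unemployed, draw a non-worker $j$ with probability $m_j/H$. If $j\neq a$ and $m_j>1$, then $j$ hires $a$.
> 3. *Expenditure.* Actor $b$ pays $E=\xi m_b$ into the market.
> 4. *Market sample.* If $a$ now works for or owns a firm, its owner takes $S=\xi'(V+E)$ from the market.
> 5. *Firing.* If $a$ is a capitalist, $n_a$ becomes $\min\{n_a,\lfloor m_a\rfloor\}$. An owner left with no employees becomes unemployed.
> 6. *Wage payment.* Actor $a$ pays each remaining employee a wage, as far as its funds allow.

### 2.2 Historical time

One step lasts $1/N$ months, and all times are rounded to this grid. A superscript $+$ denotes the value after the next step, and $\mathbb E_t$ is expectation given the past. The *drift* of a process $Y$ is
$$\mathcal LY=N\,\mathbb E_t[Y^+-Y].$$
An actor is *touched* when it is drawn as $a$ or $b$. This happens at rate 2 per month in every state. Neither $n_i$ nor $m_i$ can fall unless $i$ is touched.

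The positive constants $c,C$ are absolute. The constants $c',C'$ may depend on $R$ and other fixed parameters, but not on $N$, on the starting state, or on the parameter $\delta\in[1/N,1]$ used below. All four may change from line to line.

The symbol $\mathrm{Err}$ denotes a non-negative random variable with mean at most $C'\delta^{1/4}N$. Suppose that, on a bounded time interval, $Y$ has jumps of at most $C'\sqrt\delta N$ and mean total variation at most $C'N$. Its martingale part then has variance at most $C'\sqrt\delta N^2$, so Doob's inequality gives
$$\sup_t\Big|Y(t)-Y(0)-\int_0^t\mathcal LY\Big|=\mathrm{Err}.\tag{1}$$
If $|Y|\le C'N$, it suffices to bound the upward variation.

Non-capitalists gain at most 2 from each wage payment and less than 1 from each failed owner who joins them. Hence
$$\mathcal LQ\le-Q/2+3\sum_i n_i.\tag{2}$$

## 3 Results

Throughout, $R>1$ is fixed and $N$ is large. Firms can grow only if there are unemployed actors to hire, so survival, firing and unemployment are treated first.

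### 3.1 Persistence of the classes

The equilibrium reported in [1] is, strictly, metastable. The states with no firms and all $m_i\le1$ form an absorbing set. To reach it, let one worker be active repeatedly, with tiny samples, while everyone else spends almost everything. Then activate each owner, again with tiny samples, while that worker spends. For fixed $N$ this sequence has probability bounded below, so every run eventually dies.

Results must therefore refer to a long but finite period. Put $T_*=2N^{1/5}$ and $\ell=32\log N$.

> **Lemma 1.** With probability $1-O(N^{-2})$, no non-capitalist holds more than $\ell$ up to time $T_*$. Also $\mathbb EV(t)\le C'N^{9/10}$ for $t\le T_*$.

A dead economy has $V\ge(R-1)N$, so death by time $T_*$ has vanishing probability.

*Proof.* Let $Y_i=e^{m_i/8}$ for a non-capitalist and $Y_i=0$ otherwise. Wages arrive at rate at most 1 and multiply $Y_i$ by at most $e^{1/4}$. Spending occurs at rate 1 and at least halves $Y_i$ on average when $m_i\ge16$. A failed owner enters with $m_i<1$. Thus $\mathcal LY_i\le C$. Optional stopping bounds the probability that the first claim fails by $N(e^{R/8}+CT_*)N^{-4}$. Stop the process if it fails.

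Define
$$G_i=n_i+\max\{m_i-1,0\},\qquad G=\sum_{\text{non-workers}}G_i,\qquad h=\frac{(R-1)N}{4\ell},$$
and stop also when $G\le N^{1/4}$. Three facts are needed.

* The actors hold at most $N+2\ell G$. So $G\le h$ implies $V\ge(R-1)N/2$.
* A sample $S$ leaves $1+G^+\ge S/2$, since the owner pays at most 2 for each employee retained.
* Before the stop, samples occur at rate at least $c'N^{1/4}$. Either there are at least $N^{1/4}/2$ workers, or $u\ge1/2$ and a job application succeeds with probability at least $(N^{1/4}/2-\ell)/M$.

Let $f=(1+\min\{G,h\})^{-1/2}$. Call a non-worker heavy if $G_i>G/4$. There are at most three heavy actors, all capitalists.

If neither $a$ nor $b$ is heavy, $f$ rises by at most $Cf(G_a+G_b)/G$, where workers count as zero. If $b$ is heavy, then $1+G^+\ge(1-\xi)G/4$. If $a$ is heavy, the first two facts give $G^+\ge h$ or $1+G^+\ge c'\xi'N$. Since $\mathbb E\xi^{-1/2}=2$, upward moves contribute at most $C'f$ to $\mathcal Lf$.

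When $G\le h/5$, a sample with $\xi'\ge1/2$ restores $G^+\ge h$ and at least halves $f$. The third fact then makes the drift negative. So $\mathcal Lf\le C'h^{-1/2}$ throughout, and $G$ reaches $N^{1/4}$ by time $T_*$ with probability at most $C'T_*h^{-1/2}N^{1/8}=O(N^{-1/10})$.

Before the stop, $\mathcal LV\le M-c'N^{1/4}V$. Unstopped paths therefore contribute at most $C'N^{3/4}$ to $\mathbb EV(t)$, and stopped paths at most $C'N^{9/10}$. ∎

### 3.2 Employee firing

Consider a group of small firms with a fraction $q$ of the workforce and money. Each runs short of cash at a rate of order $1/R$. Spending by larger firms reaches it only in rare lumps, so recovery takes a time of order at least $1/(qR)$. This suggests at least of order $N/R^2$ dismissals per month, *whatever the value of $q$*. The next lemma proves it.

Fix $\tau,q\in(0,1]$ and $r\in[1,qR]$ with $\log(1+R/r)\ge1/(2q^2)$. Start from any state. Take a set $I$ of capitalists, a disjoint set $B$ of actors, and numbers $s_i$ for $i\in I$ such that
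$$1\le s_i\le n_i,\qquad \sum_Is_i\ge qN/3,\qquad s_i|B|\le N.$$

> **Lemma 2.** There are absolute constants $c_0,c_1>0$ such that the members of $I$ dismiss at least $c_1\tau^2N/R^2-\mathrm{Err}$ workers during $[0,\tau]$, on the event that throughout this period:
>
> (i) every $n_i\le\delta N$;
>
> (ii) $u\le1/2$ and $u\min\{1,N/H\}\le c_0q/R^2$;
>
> (iii) the actors outside $B$ hold at most $32qM$;
>
> (iv) at least $N/4$ actors hold at most $8r$ each.

*Proof.* One may assume that $\delta$ is small. Stop when a condition fails. Stop also when $I$ has dismissed $qN/12$ workers, which is enough because $q\ge1/R$.

Call $i\in I$ *live* until $n_i$ first falls below $s_i/2$. Before the stop, the live firms have $\sum s_i\ge qN/6$. Call a live firm *poor* if $m_i<s_i/8$. Define
$$w_i=n_i\mathbf 1\{i\text{ poor}\},\qquad\Phi_i=\frac{s_i}{s_i+r+V},\qquad\langle Y\rangle=\int\sum_{i\in I}w_iY_i\,dt,$$
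where the integral runs until $\tau$ or the stop.

*Step 1: the market is in balance.* This step uses the averaging idea of [11]. Let the functions $g_i$ be 1-Lipschitz and bounded by $C'\sqrt\delta N$ on $[0,M]$. Then
$$\big|\langle\mathbb E_tg(V^+)-g(V)\rangle\big|=\mathrm{Err}.\tag{3}$$
To see this, apply (1) to the sum over steps of $N^{-1}\sum_iw_i[g_i(V^+)-g_i(V)]$. Its variation is at most that of $V$, which has mean $O(N)$. A weight $w_i$ rises by 1 at a hire, and otherwise only when $i$ is touched, so the weights have mean total variation $O(N)$. Summation by parts then shows that the sum itself is at most $\mathrm{Err}$ in absolute value.

Given $b$ and $E$, the active actor belongs to a firm with probability at least $1/3$, and then $V^+$ is uniform on $[0,V+E]$. In all cases $V^+\le V+E$, and $\mathbb E_tE\le R/2$. Three choices of $g$ are used.

For $g(v)=\sqrt{r+v}$ the mean increment is at most $2\sqrt R-\sqrt V/9$. Hence $\langle\sqrt V\rangle\le18\sqrt R\langle1\rangle+\mathrm{Err}$, and
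$$\langle\mathbf 1\{V\le36^2R\}\rangle\ge\langle1\rangle/2-\mathrm{Err}.$$

For $g(v)=1/(r+v)$ one has $g(V)\le2\Phi_i$. When $V\le36^2R$,
$$\mathbb E_tg(V^+)\ge c\log(1+R/r)/R\ge c/(q^2R).$$
Therefore
$$\langle1\rangle\le Cq^2R\langle\Phi\rangle+\mathrm{Err}.\tag{4}$$

For $g_i(v)=s_i\log(1+v/(s_i+r))$, expenditure raises $g_i$ by at most $\min\{E\Phi_i,\sqrt{s_iE\Phi_i}\}$. Spenders outside $B$ contribute at most $32qR\Phi_i$ to the mean. By Cauchy–Schwarz and $s_i|B|\le N$, spenders in $B$ contribute at most $\sqrt{R\Phi_i}\le qR\Phi_i+1/q$. Since $g_i$ is concave and $vg_i'(v)$ increases, sampling contributes at most $-V\Phi_i/6$. With (3) and (4) this gives
$$\langle(V+qR)\Phi\rangle\le CqR\langle\Phi\rangle+\mathrm{Err}.\tag{5}$$

The proof of (3) also applies with a single constant weight $N$. The function $\delta N\log(1+v/(\delta N))$ has mean increment at most $R-\min\{V,\delta N\}/12$, so
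$$N\int\min\{V,\delta N\}\,dt\le12R\tau N+\mathrm{Err}.\tag{6}$$

*Step 2: firms are often poor.* Let $f=\sum_{\text{poor}}(s_i/8-m_i)$ be the total shortfall.

When a live firm that is not poor spends, it receives no sample in that step with probability at least $1/3$. Independently, it keeps at most $s_i/16$ with probability $s_i/(16m_i)$. So the upward drift of $f$ is at least
$$c\sum_{\text{live}}\frac{s_i^2}{m_i+s_i}-C\sum_iw_i\ \ge\ \frac{cqN}R-C\sum_iw_i,$$
by Cauchy–Schwarz and (iii).

The shortfall can fall in three ways.

* A poor owner is active, at rate 1. This removes at most $s_i/8\le w_i$.
* An employee of a poor firm takes a sample, at rate $w_i$. This removes at most $\min\{V+m_b,s_i\}$. By (iii) and $s_i|B|\le N$, the mean is at most $C\min\{V+qR,s_i\}$.
* A new recruit to a poor firm takes a sample. Poor firms together hold less than $N$, so by (ii) they recruit at total rate at most $c_0qN/R^2$. Each such sample removes at most $\min\{V,\delta N\}+R$ on average. By (6), the integrated contribution is at most $13c_0q\tau N/R+\mathrm{Err}$.

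Now $1\le\min\{V+qR,s_i\}\le2(V+qR)\Phi_i$. If the process is not stopped, (1) therefore gives, for $t\le\tau$,
$$f(t)\ge(ct-13c_0\tau)qN/R-C\langle(V+qR)\Phi\rangle-\mathrm{Err}.$$
Integrate over $[0,\tau]$, use $\int f\le\langle1\rangle\le2\langle(V+qR)\Phi\rangle$, and take $c_0$ small. The result is $\langle(V+qR)\Phi\rangle\ge cq\tau^2N/R-\mathrm{Err}$. By (5) the factor $q$ cancels, leaving
$$\langle\Phi\rangle\ge c\tau^2N/R^2-\mathrm{Err}.$$

*Step 3: poor firms fire.* When a poor owner $i$ is active, (iv) shows that its sample is at most $s_i/8$ with probability at least $c\Phi_i$. It then holds less than $s_i/4\le n_i/2$ and dismisses at least half its employees. By (1), dismissals number at least $c\langle\Phi\rangle-\mathrm{Err}$. ∎

### 3.3 Unemployment

In the simulations of [6] the unemployed class disappears at large $R$. This cannot happen while all firms are small relative to the economy.

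> **Lemma 3.** From any starting state, each of the following events has probability at most $C'\delta^{1/4}$.
>
> (a) All $n_i\le\delta N$ on $[0,\tau]$, and $u(\tau)<c\tau^2/R^2$. Here $\tau\in(0,1]$ is fixed.
>
> (b) All $n_i,m_i\le\delta N$ on $[0,t_0]$, and $u(t_0)<K/R^2$. Here $K\ge1$ is arbitrary, $R$ is large in terms of $K$, and $t_0=\lceil\frac12\log R\rceil+2$.

*Proof.* Again $\delta$ may be assumed small. Let $D(t)$ count dismissals up to time $t$. A hire removes at most two actors from unemployment, so $\mathcal L(Nu-D)\ge-2Nu$. By (1) and Gronwall's inequality, uniformly for $t\le t'$ in a bounded interval,
$$Nu(t)+D(t')-D(t)\le e^{2(t'-t)}Nu(t')+\mathrm{Err}.\tag{7}$$

(a) If $u$ ever exceeds $\min\{c_0,1/3\}/R^2$, use (7) directly. Otherwise there are at least $N/3$ workers. Lemma 2 then applies to all the capitalists, with $s_i=n_i$, $q=1$, $r=R$ and $B=\emptyset$. In both cases (7) gives $Nu(\tau)\ge c\tau^2N/R^2-\mathrm{Err}$, and Markov's inequality finishes the proof.

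(b) Work on the stated event. It suffices to reach a contradiction after discarding events of probability $C'\delta^{1/4}$. In particular, each term $\mathrm{Err}$ may be taken below $N/R^2$.

Put $t_1=t_0-2$. By (7), $u$ and $D/N$ are at most $CK/R$ on $[0,t_0]$, and
$$u\le60K/R^2\ \text{ on }[t_1,t_0],\qquad D(t_0)-D(t_1)\le60KN/R^2.\tag{8}$$

One may also assume $V\le\sqrt\delta N$ on $[0,t_1+1]$. After the first violation, a sample follows within a month except with probability $2^{-N}$. It exceeds $4\delta N$ except with probability $4\sqrt\delta$, and then leaves its recipient with more than $\delta N$ after wages. Stop the process when any of these bounds fails, so that (1) applies to sums of money.

Let $J=\lceil62K/c_1\rceil$ and $q_k=2^{-k-2}$. List the owners at time 0 in increasing order of firm size. Starting from the smallest, cut off consecutive blocks $I_J,\dots,I_1$, where $I_k$ employs between $q_kN$ and $(q_k+\delta)N$ workers. This is possible because there are at least $N/3$ workers. Let $B_k$ consist of all owners listed after $I_k$.

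For large $R$, at most $5q_kN$ actors are outside the firms of $B_k$ at any time. Indeed, at most $(4q_k+u(0))N$ start outside, and at most $2D$ join them. So the money $P$ held by actors outside $B_k$ satisfies
$$\mathcal LP\le-P/2+2N+5q_kN(V+R),\qquad\text{while}\qquad\mathcal LV\le M/2-NV/4.$$
Thus $\mathcal L(P+20q_kV)\le-P/2+2N+15q_kM$. On $[t_1,t_1+1]$ it follows that
$$P\le R^{-1/4}M+4N+30q_kM+\mathrm{Err}\le32q_kM.$$

In the same way (2) gives $Q\le2rN$ there, with $r=R^{3/4}$. At least half the actors are non-capitalists, so condition (iv) holds. Also $H\ge M-Q-V\ge M/2$, which with (8) gives condition (ii).

For $i\in I_k$ put $s_i=\min\{n_i(0),n_i(t_1)\}$, dropping any $i$ with $s_i=0$. Then $\sum s_i\ge q_kN-D(t_1)\ge q_kN/3$. The ordering gives $s_i|B_k|\le\sum_{j\in B_k}n_j(0)\le N$. The requirements on $r$ hold for large $R$.

Lemma 2 therefore applies to each block on $[t_1,t_1+1]$. Together the blocks dismiss at least $Jc_1N/R^2-\mathrm{Err}\ge61KN/R^2$ workers, contradicting (8). ∎

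### 3.4 Firm size distribution

Wright fitted a power law to simulated firm sizes. Exponential growth interrupted at random times is a familiar source of such laws [12,13]. In this model the growth rate depends on the state of the labour market, which Lemma 3 controls.

> **Firm size measure.** $\Pi_x(t)=N^{-1}\,\mathbb E\sum_in_i\mathbf 1\{n_i>x\}$ is the mean share of the population employed by firms larger than $x$.
>
> **Theorem 1.** For every $R>1$ there is $\beta<\infty$ such that, for large $N$,
> $$\Pi_x(t)\ge x^{-\beta}\qquad\text{whenever }2\le x\le N^{1/\beta}\text{ and }\beta\log x\le t\le N^{1/5}.$$

*Proof.* Let $\kappa_0$ be the threshold in Lemma 3(a) for $\tau=1$. Put $\varepsilon=\kappa_0/(12R)$ and $p=48/(\varepsilon R)$. Let $\psi(k)=k^p$ for $k\le2x$, continued along its tangent. Define $k_i=n_i+\varepsilon m_i$ and $f=\sum\psi(k_i)$, summed over capitalists. Then $f\le C'x^pN$.

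Call a state *bad* if $u<\kappa_0$ or some worker holds more than $\ell$. Touching $i$ lowers the drift of $\psi(k_i)$ by at most $2\psi(k_i)$. In a state that is not bad, the other steps act as follows.

* If $\varepsilon m_i\ge n_i$, hiring raises $k_i$ at rate at least $\kappa_0m_i/(2R)\ge3k_i$.
* If $\varepsilon m_i<n_i\le x$, a sample by an employee $a$ has $\mathbb E[S;b\ne i]\ge(M-m_a-m_i)/(4N)\ge R/8$. So $k_i$ rises at mean rate at least $3k_i/p$, and here $k_i\psi'(k_i)=p\psi(k_i)$.

By convexity, $\psi(k_i)$ gains at rate at least $3\psi(k_i)$ in both cases. Every other firm has $n_i>x$ and $\psi(k_i)\le C'x^pn_i$. Hence
$$\mathbb E\mathcal Lf\ge\mathbb Ef-C'x^pN\big(\Pi_x+\mathbb P(\text{bad})\big).$$

A firm cannot shrink until its owner is active, so $\Pi_x(t)\ge e^{-2(t-t')}\Pi_x(t')$ for $t'\le t$. For the same reason, if $\delta N\ge x$, the probability that some firm exceeded $\delta N$ in the past month is at most $e^2\Pi_x/\delta$. Lemmas 1 and 3(a) now give, after the first month,
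$$\mathbb E\mathcal Lf\ge\mathbb Ef-C'x^pN\big(\delta^{1/4}+\Pi_x/\delta\big).\tag{9}$$

Integrating (2) over a month shows that $\mathbb E[M-Q+\sum n_i]\ge cM$ at some time in that month. The capitalists hold $M-Q-V$, so Lemma 1 gives $\mathbb Ef\ge c_2N$ at that time, for some $c_2=c_2(R)>0$.

Take $\delta=x^{-A}$ and $s=\lceil A\log x\rceil$, with $A=A(R)$ large. Start from such a time in $[t-s-1,t-s]$. If the subtracted term in (9) stayed below $c_2N/2$ until $t$, then $\mathbb Ef(t)\ge2^{s-1}c_2N$, which exceeds the upper bound on $f$. The part involving $\delta^{1/4}$ is below $c_2N/4$. Therefore $\Pi_x(t')\ge c'x^{-A-p}$ for some $t'\in[t-s-1,t]$, and
$$\Pi_x(t)\ge c'e^{-2(s+1)}x^{-A-p}\ge x^{-\beta}$$
for large enough $\beta$. ∎

### 3.5 Firm growth

A firm that is much larger than its rivals receives steady revenue. It should then lose workers at a relative rate of only $O(R^{-2})$, which the unemployment found in Lemma 3(b) more than replaces. The difficulty is to cover states with no such leader. A norm of high order handles both situations. It is combined with a small correction for cash holdings, in the manner of perturbed test functions [14].

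Choose absolute constants $A_1\ll A_2\ll A_3\ll A_4$ in that order, and then take $R$ large. Set
$$\eta=A_3/R^3,\qquad\kappa=A_4/R^2,\qquad p=R^2,\qquad\delta_0=\eta^p.$$
Define a concave function $z$ by $z(0)=1$ and
$$z'(x)=\frac{A_1}{R\sqrt x}\quad(x<4),\qquad z'(x)=\max\Big\{\frac{A_2}{R^2x},\eta\Big\}\quad(x\ge4).$$
For large $R$, the function $\phi(x)=z(x)-\eta x$ is non-decreasing and lies in $[1,2]$.

> **Concentration measure.** Put $Z_i=n_iz(m_i/n_i)$ for a capitalist and $Z_i=0$ otherwise. Let
> $$X=\Big(\ell^p+\sum_iZ_i^p\Big)^{1/p},\qquad F=X^{-1/2}.$$

For a capitalist, $n_i+\eta m_i\le Z_i\le2n_i+\eta m_i$, so $\sum Z_i\le3N$. By concavity of $z$, a hire raises $Z_i$ by at least 1.

> **Lemma 4.** Suppose that $X\ge2\ell$ and no non-capitalist holds more than $\ell$. There is an absolute constant $C_0$ such that
> $$\mathcal LF\le\begin{cases}-\big(R^{-2}-C_0\mathbf 1\{u<\kappa\}\big)F,&X\le\delta_0N,\\[2pt] C'N^{-1/2},&X>\delta_0N.\end{cases}$$

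*Proof.* For a capitalist $i$ write $n=n_i$, $x=m_i/n$, $\pi_i=(Z_i/X)^p$ and $y=(X^p-Z_i^p)^{1/p}\ge\ell$. Changing $Z_i$ alone has the following effects.

* A rise by $\Delta\le X$ lowers $F$ by at least $F\pi_i\Delta/(4Z_i)$, by convexity of the norm.
* If $\pi_i\le1/2$, any fall raises $F$ by at most $F\pi_i/p$.
* A fall to $Z_i'$ multiplies $F$ by at most $(Z_i/Z_i')^{1/2}$, and leaves $X\ge\max\{y,Z_i'\}$.

*Step 1: separating the events in a step.* Account for the expenditure first. If $a$ is not a capitalist, the rest of the step can only raise one $Z_i$. If $b\ne i$, the resulting fall in $F$ is at least what it would have been in the starting state, because $T\mapsto T^{-1/(2p)}$ is convex.

If $a=i$ is a capitalist, then whatever its sample, $Z_i$ ends no lower than
$$Z_i^-=n\,z(\max\{x-2,0\})\quad(x\ge1),\qquad Z_i^-=\lfloor m_i\rfloor\quad(x<1).$$
Unless $b$ has one of the two largest values of $Z$, its expenditure at most halves $y^p$. The rise in $F$ is then at most four times that caused by $Z_i\to Z_i^-$ in the starting state. For each of the two exceptional spenders, the rises summed over $a$ are at most 2, by the second effect and $F\le1$. These add $O(1/N)$ to the drift. Therefore
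$$\mathcal LF/F\le\sum_i(\mathrm{loss}_i-\mathrm{gain}_i)+CN^{-1/2}.\tag{10}$$
Here $\mathrm{loss}_i$ is the mean relative rise in $F$ when $i$ spends, plus four times the relative rise under $Z_i\to Z_i^-$. The term $\mathrm{gain}_i$ is the rate of relative fall due to hires by $i$ and samples by its employees, in steps with $b\ne i$. All are evaluated in the starting state.

*Step 2: gains.* Suppose $y\le\delta_0N$ and $m_i\le M/4$. Both hold if $X\le\delta_0N$. When an employee of $i$ is active,
$$\mathbb E[\min\{S,y\};\,b\ne i]\ge cR.\tag{11}$$
This is immediate if $V\ge M/4$, since $y\ge\ell\ge R$. Otherwise, note that the other capitalists with $m_j>y$ hold in total at most
$$y^{1-p}\sum_{j\ne i}(Z_j/\eta)^p\le\eta^{-p}y\le N.$$
So the actors other than $a$ and $i$ with holdings at most $y$ have at least $M/4$ between them. Then (11) follows from $S\ge\xi\xi'm_b$.

A sample raises $Z_i$ by at least $\min\{S,y\}z'(x+y/n)$. This amount is at most $yz'(y/n)\le\max\{\sqrt{yn},y\}\le X$. Samples arrive at rate $n$. If $x>1$, hires arrive at rate at least $um_i/R$. Hence
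$$\mathrm{gain}_i\ge c\,\pi_i\,\frac{R\,z'(x+y/n)+(ux/R)\mathbf 1\{x>1\}}{2+\eta x}.\tag{12}$$
If $u\ge\kappa$ this is at least $c\pi_iA_3/R^2$. For $\eta x\le1$ use $z'\ge\eta$, and for $\eta x>1$ use the hiring term.

*Step 3: losses.* Firms with $\pi_i\le1/2$ lose at most $5/p=5/R^2$ in total. At most one firm has $\pi_i>1/2$. For this leader, $y<Z_i$ and $X<2Z_i$.

Spending leaves the leader a uniform fraction $\theta$ of its money, and
$$\frac{z(x)}{z(\theta x)}\le\big(1+\phi(x)-\phi(\theta x)\big)\frac{1+\eta x}{1+\eta\theta x}.$$
Direct integration gives
$$\mathbb E[\phi(x)-\phi(\theta x)]=\frac1x\int_0^xv\phi'(v)\,dv\le\frac{CA_1}{R(1+x)}+\frac{A_2}{R^2},$$
$$\mathbb E\sqrt{\frac{1+\eta x}{1+\eta\theta x}}-1\le\frac{\eta x}{1+\eta x}.$$

Under $Z_i\to Z_i^-$, the relative rise in $F$ is at most $2z'(4)\le A_2/R^2$ if $x\ge6$. It is at most $z(6)-1\le5A_1/R$ if $1\le x<6$. If $x<1$, then $X$ falls from at most $6n$ to at least $\max\{\lfloor m_i\rfloor,y\}\ge(m_i+y)/3$. Altogether,
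$$\mathrm{loss}_i\le C\Big[\frac{\mathbf 1\{x<1\}}{\sqrt{x+y/n}}+\frac{A_1}{R(1+x)}+\frac{\eta x}{1+\eta x}+\frac{A_2}{R^2}\Big].\tag{13}$$

*Step 4: comparison.* Let $X\le\delta_0N$. Set one sixth of the leader's gain against each of the first three terms in (13).

1. If $x<1$, then $x+y/n<4$ and the gain is at least $cA_1/\sqrt{x+y/n}$. This covers the first term when $A_1$ is large.
2. If $\eta x\le1$, then $y/n<3$ and the gain is at least $cRz'(x+4)\ge cA_2/(R(1+x))$. This covers the second term when $A_2\gg A_1$. If $\eta x>1$, that term is below $R^{-2}$.
3. If $x>1$ and $u\ge\kappa$, the gain is at least $c(A_4/A_3)\eta x/(1+\eta x)$. This covers the third term when $A_4\gg A_3$. If $x\le1$ that term is below $R^{-2}$, and it is always at most $C$.

Half of every gain remains, and $\sum\pi_i\ge1/2$ because $X\ge2\ell$. For $u\ge\kappa$, (10) becomes
$$\mathcal LF/F\le(CA_2-cA_3)/R^2+CN^{-1/2}\le-R^{-2}.$$
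For $u<\kappa$ it is at most an absolute constant.

Finally let $X>\delta_0N$, so that $F\le C'N^{-1/2}$. Only the first term of (13) can be unbounded, and it requires $x<1$. If $y>\delta_0N$, then $F$ stays below $C'N^{-1/2}$ after the fall. Otherwise $m_i<N\le M/4$, so (12) applies and covers that term as before. ∎

### 3.6 Capital concentration

The condensate seen at $N=1000$ in [6] can now be shown to persist in arbitrarily large economies.

> **Theorem 2.** There is an absolute constant $R_0$ with the following property. For each $R\ge R_0$ there is $C_R$, and for each $\varepsilon>0$ there is $\delta>0$, such that
> $$\mathbb P\Big(\max_in_i(t)>\delta N\ \text{ and }\ \max_im_i(t)>\delta M\Big)\ge1-\varepsilon$$
> for all large $N$ and every $t\in[C_R\log N,\,N^{1/5}]$.

*Proof. Step 1: contraction.* This is a drift argument of the kind used in [15]. Put $W=(N/X)^{1/4}$. Start from a state that satisfies the hypotheses of Lemma 4, and let $\zeta$ be the first time they fail.

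Take $t_0$ from Lemma 3(b) with $K=A_4$. Fix an integer $T>t_0$ with $e^{C_0t_0-T/R^2}\le1/8$. Since $\mathcal LF\le C_0F+C'N^{-1/2}$, Gronwall's and Jensen's inequalities give
$$\mathbb EW(t\wedge\zeta)\le C'(W(0)+1),\qquad t\le T.\tag{14}$$

Let $\sigma$ be the first time that $X>\delta_1N$, where $\delta_1\le\delta_0$. Before $\sigma\wedge\zeta$, all $n_i$ and $m_i$ are at most $\delta_1N/\eta$. Let $\Omega=\{\sigma\wedge\zeta>T\}$, and let $Y$ be the time spent in $[t_0,T]$ with $u<\kappa$. Applying Lemma 3(b) from each time $t-t_0$ gives $\mathbb E[Y;\Omega]\le Te^{-C_0T}$, once $\delta_1$ is small enough.

Put $\Lambda(t)=\int_0^t(R^{-2}-C_0\mathbf 1\{u<\kappa\})$. Since $e^{C_0Y}\le1+(Y/T)e^{C_0T}$, one has $\mathbb E[e^{-\Lambda(T)};\Omega]\le1/4$. By Lemma 4, $W^2e^\Lambda$ is a supermartingale up to $\sigma\wedge\zeta$. Cauchy–Schwarz then gives $\mathbb E[W(T);\Omega]\le W(0)/2$.

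On paths with $\sigma\le T$, apply (14) from time $\sigma$, when $W\le\delta_1^{-1/4}$. The result is
$$\mathbb E[W(T);\zeta>T]\le W(0)/2+C'.\tag{15}$$

*Step 2: iteration.* Run the model for $\lceil N^{1/3}\rceil$ steps from equality. With probability $1-O(N^{-1/3})$, the applicants, employers and spenders drawn are all distinct. Each step has then founded a firm, so $X\ge N^{1/(3p)}\gg\ell$. Restart the clock here.

By (15), $\mathbb E[W(jT);\zeta>jT]\le2^{-j}W(0)+C'$. Apply (14) and Markov's inequality in each period of length $T$. The probability that the process is stopped by $X<2\ell$ before time $N^{1/5}$ is at most
$$C'\big(W(0)+N^{1/5}\big)(\ell/N)^{1/4}\to0.$$
Lemma 1 excludes the other cause of stopping. Since $W(0)\le N^{1/4}$, it follows that, uniformly for $C'\log N\le t\le N^{1/5}$,
$$\mathbb P(X(t)\le\gamma N)\le C'\gamma^{1/4}+o(1).\tag{16}$$

*Step 3: employees and money.* Fix small $\gamma$ and $\tau$, and suppose $X(t-2\tau)>\gamma N$. Since $X^p\le\ell^p+3N(\max Z_i)^{p-1}$, some capitalist $i$ then has $\max\{n_i,m_i\}\ge\gamma_1N$, where $\gamma_1=\gamma^2/18$. It stays untouched until $t$ with probability at least $1-4\tau$. Take $\delta<\gamma_1$ and work on that event.

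Suppose $m_i\ge\gamma_1N$ and no firm exceeds $\delta N$ in $[t-2\tau,t]$. By Lemma 3(a) and Markov's inequality, except with probability $C'\delta^{1/4}$, one has $u\ge c\tau^2/R^2$ during at least half of $[t-\tau,t]$. By (1), $i$ hires at least $c\gamma_1\tau^3N/R^3-\mathrm{Err}$ workers.

Suppose instead $n_i\ge\gamma_1N$ and no holding exceeds $\delta N$ in $[t-2\tau,t]$. As in (11), samples truncated at $\delta N$ have mean at least $cR$. By (1), $i$ collects at least $c\gamma_1\tau M-\mathrm{Err}$.

For small $\delta$, each supposition is contradicted except with probability $C'\delta^{1/4}$. So both a firm size and a holding exceed $\delta N$ at some time in the interval. The first actor to pass each threshold stays untouched until $t$ with probability at least $1-4\tau$.

The total failure probability is at most the bound (16) plus $12\tau+C'\delta^{1/4}$. Choose $\gamma$, then $\tau$, then $\delta$, and finally replace $\delta$ by $\delta/R$. ∎

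Theorem 2 excludes Zipf's law for $R\ge R_0$. Suppose the mean number of firms of size $n$ were within constant factors of $a_Nn^{-(1+\alpha)}$ up to some cut-off, and zero beyond it, with $\alpha\ge1$. The cut-off must exceed $\delta N$. Counting workers then gives $a_N=O(N/\log N)$ if $\alpha=1$, and $a_N=O(N)$ if $\alpha>1$. In both cases the mean number of firms larger than $\delta N$ tends to zero, contradicting the theorem.

### 3.7 GDP growth

Gabaix [16] showed that independent shocks to firms produce aggregate volatility governed by a Herfindahl index. A corresponding formula holds here.

> **GDP measure.** The GDP $\Gamma$ of a year is the sum of its market samples. Let $\mathcal H$ be the average of $\sum_i(m_i/M)^2$ over that year.
>
> **Theorem 3.** For every $R>1$, uniformly over years that end by time $N^{1/5}$,
> $$\mathbb E\frac{\Gamma}{6M}=1+o(1),\qquad\operatorname{Var}\frac{\Gamma}{6M}=\frac{\mathbb E\mathcal H}9+o(1).$$
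> If $R\ge R_0$, then between any two successive years in the period of Theorem 2, GDP falls by a fraction of at least $c'$ with probability at least $c'$.

*Proof.* GDP equals total expenditure minus the change in $V$. In each step, $\mathbb E_tE=(M-V)/(2N)$ and $\mathbb E_tE^2=\sum m_i^2/(3N)$. By Lemma 1, $V/M\to0$ in $L^2$. Summing over $12N$ steps gives
$$\Gamma/M=6+\chi+o(1)\ \text{ in }L^2,\qquad\chi=\frac1M\sum(E-\mathbb E_tE).$$
The martingale $\chi$ has variance $4\,\mathbb E\mathcal H+O(1/N)$, which proves the formulas.

Let $\Delta$ be the change in $\chi$ from one year to the next. It has mean zero. The two values of $\chi$ are uncorrelated, so Theorem 2 gives $\mathbb E\Delta^2\ge c'$. Since $0\le E/M\le1$, one has $\mathbb E\exp(\sum E/M)\le e^{6(e-1)}$, and so $\mathbb E\Delta^4\le C$.

Hölder's inequality now gives $\mathbb E\max\{-\Delta,0\}=\mathbb E|\Delta|/2\ge c'$. The Paley–Zygmund inequality gives $\mathbb P(\Delta<-c')\ge c'$. The claim follows because $\Gamma/M$ has bounded mean. ∎

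## 4 Discussion

The proofs identify a cause of concentration that is not written into the rules. A worker has essentially the same expected revenue in every firm, so there are no returns to scale. Small firms, however, receive their revenue in lumps and more often fail to meet the wage bill. The workers they dismiss are rehired in proportion to wealth. Each of the $J$ blocks in Lemma 3 supplies dismissals of at least the same order, while the leading firm's losses do not grow with $J$. For large $R$ the transfer of workers outweighs those losses.

The results have definite limits. The threshold $R_0$ produced by the proof is enormous and the share $\delta$ is tiny. Theorem 2 therefore establishes a condensed regime without locating its boundary, and it does not decide whether Wright's value $R=2$ lies inside. Theorem 1 covers that value, but it is a lower bound and does not determine an exponent. The Laplace form of growth rates and the rate-of-profit distribution are not addressed.

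## 5 Conclusion

The aim was to deduce the large-population behaviour of Wright's economy from its rules. For every $R>1$ the economy (i) survives for a time polynomial in $N$, (ii) develops a firm size tail at least as heavy as a power law, and (iii) has GDP fluctuations set by the concentration of wealth. For large $R$ it also (iv) places a non-vanishing share of the workforce in one firm, and of the money with one capitalist, within logarithmic time, and (v) suffers recessions that do not average out. In this regime the dominance of individual firms is a property of the rules at every sufficiently large population size.
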